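\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[in]{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}

\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PL}{\mathit{PreLie}}
\newcommand{\NAP}{\mathit{NAP}}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\Br}{\mathit{Br}}

\begin{document}

\title[Additive polynomials and Nielsen--Schreier theorems]{Additive polynomials and Nielsen--Schreier theorems\\ in positive characteristic}
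\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a homogeneous variety of algebras over a field of positive characteristic to have the Nielsen--Schreier property. The condition concerns commutative group laws with coefficients in free algebras; under a flatness hypothesis, it says that the rings of additive polynomials are free. It follows that divided power algebras over an operad have the property if and only if the derivative of the operad is a free shuffle algebra, which extends Witt's theorem on restricted Lie algebras. We also show that in every positive characteristic the property fails for pre-Lie algebras, and holds for restricted pre-Lie algebras, divided power pre-Lie algebras and brace algebras.
\end{abstract}

\keywords{Schreier variety, operad, additive polynomial, divided powers, pre-Lie algebra, brace algebra}
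\subjclass[2020]{17A50 (Primary), 08B20, 16S10, 17D25, 18M70 (Secondary)}

\maketitle

\section{Introduction}

A variety of algebras has the Nielsen--Schreier property, or is Schreier, if all subalgebras of its free algebras are free. Kurosh \cite{Kurosh} proved this for the variety of all nonassociative algebras, and Shirshov \cite{Shirshov} and Witt \cite{Witt} for Lie algebras. Fields of positive characteristic were part of the subject from the start, since Witt also treated restricted Lie algebras. The problem of describing all Schreier varieties was recorded by Parfenov in the Dniester Notebook \cite[Question~1.179]{Dniester}.

Most of the general theory has been developed in characteristic zero. There, Umirbaev \cite{Umirbaev} characterised Schreier varieties by two conditions: the universal multiplicative enveloping algebra $U(A)$ of each free algebra $A$ is a free associative algebra, and it is a free module over $U(B)$ for each homogeneous subalgebra $B\subset A$. Dotsenko and Umirbaev \cite{DU} found a sufficient condition in terms of Gr\"obner bases for operads, and used it to show that pre-Lie algebras form a Schreier variety. Dotsenko and Zhakhayev \cite{DZ} recently proved that this condition is not necessary. These arguments use multilinearisation and the Euler formula, neither of which is available in characteristic $p$, and the introduction of \cite{DU} lists systematic methods for positive characteristic as an open problem. The classification of locally finite Schreier varieties \cite{KMS} does not bear on it, since the free algebras of interest here are infinite.

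In this paper we answer that problem with a criterion which is necessary and sufficient for every homogeneous variety in every positive characteristic, and so for every variety over an infinite field of such characteristic. The algebra $U(A)$ consists of the polynomials $u(t)$ with coefficients in $A$ that are linear in $t$. We replace it by the ring $P(A)$ of polynomials that are additive in $t$, and more generally by homomorphisms of commutative group laws with coefficients in $A$. Our main result, Theorem~\ref{th:main}, says that a variety is Schreier if and only if every relation $\beta\circ\alpha=0$ between such homomorphisms is trivial, in the sense of Cohn's theory of free ideal rings \cite{Cohn}. When a certain module of symmetric cocycles is flat, this amounts to freeness of the rings $P(A)$ (Theorem~\ref{th:ring}). Two examples show that in general neither $U(A)$ nor $P(A)$ suffices to decide the question.

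The strategy has a parallel in the work of Dotsenko and Foissy \cite{DF} on enriched pre-Lie operads. They reduce freeness of modules over an operad to freeness over an associative object, a Cauchy monoid, the link between the two being the derivative of species. To compute, they retain only the leading term of a composition of rooted trees, which is the composition in the operad $\NAP$. We make a reduction of the same kind for subalgebras, with $P(A)$ in the role of the derivative, and for restricted pre-Lie and brace algebras we verify one of its hypotheses using their leading terms. The other tools we borrow are Shirshov's elimination of generators in the form given in \cite[Lemma~4.6]{DU}, Lewin's use of leading forms \cite{Lewin}, Ore's additive polynomials \cite{Ore}, and Lazard's group laws and symmetric cocycles \cite{Lazard}. The new steps are Propositions~\ref{prop:additive} and~\ref{prop:law}: the first obstruction to the Schreier property is additive, and it is carried by a group law.

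The criterion has two kinds of applications. For Fresse's divided power algebras over an operad $\calO$, it only involves the Cauchy monoid $\partial(\calO)$: these algebras form a Schreier variety if and only if $\partial(\calO)$ is free as a shuffle algebra (Theorem~\ref{th:gamma}). Witt's theorem on restricted Lie algebras is the case $\calO=\Lie$. Ordinary algebras behave differently. We show that pre-Lie algebras do not form a Schreier variety in any positive characteristic, that the property is restored by imposing one identity of degree $p+1$, and that it always holds for brace algebras (Theorem~\ref{th:prelie}).

Throughout the paper, $\kk$ is a field of characteristic $p>0$. By a \emph{variety} we mean a homogeneous one, that is, the category of algebras over a monad
\[
F=\bigoplus_{n\ge1}F_n
\]
on vector spaces, where $F_n$ is a strict polynomial functor of degree $n$ in the sense of \cite{FS} (extended to all vector spaces by filtered colimits), the unit identifies the identity functor with $F_1$, and the multiplication is a morphism of strict polynomial functors. This is essentially an analyser of \cite{Lazard}. Consider multilinear operations of arity at least two, finitely many in each arity. Over an infinite field, any system of identities in them with a nonzero model defines such a monad; over a finite field, any system of multilinear identities of degree at least two does. Restricted Lie algebras are covered as well.

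Elements of free algebras are called polynomials. What we use about $F$ is that a grading of $V$ induces a grading of $F(V)$ compatible with substitution, so that each polynomial is a sum of multihomogeneous ones. We put $F_+=\bigoplus_{n\ge2}F_n$, and call an element of an algebra $B$ \emph{decomposable} if it lies in the image of $F_+(B)\to B$. For $A=F(V)$, we write $A[z_1,\dots,z_l]$ for the free algebra on $V$ and the variables $z_i$. All operads have finite-dimensional components, with $\calO(0)=0$ and $\calO(1)=\kk$.

\section{Relations in subalgebras of free algebras and their additivity}\label{sec:relations}

We need a functorial way to record the defining relations of an algebra.

\begin{definition}
For an algebra $B$, let $\Dec(B)$ be the coequaliser of the two linear maps $F_+(F(B))\rightrightarrows F_+(B)$ given by the monad structure and by the algebra structure. The structure map of $B$ induces a map $\Dec(B)\to B$, whose kernel we denote by $\Rel(B)$.
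\end{definition}

Our graded algebras are graded by the nonzero elements of $\mathbb{N}^s$, and degrees are compared componentwise. The space $\Dec(B)_d$ is built from the components of $B$ of degree less than $d$. Hence a graded homomorphism which is bijective in degrees $<d$ induces an isomorphism on $\Dec_d$, and one which is bijective in degrees $\le d$ induces an isomorphism on $\Rel_d$.

\begin{proposition}\label{prop:rel}
If $B$ is free, then $\Rel(B)=0$. Now let $B$ be any graded algebra, $Z$ a graded complement of its decomposable elements, and $\phi\colon F(Z)\to B$ the resulting surjection. If $\phi$ is injective in degrees $<d$, then $\Rel(B)_d\cong(\ker\phi)_d$. In particular, $\phi$ is bijective in all degrees $\le d$ if and only if $\Rel(B)$ vanishes in all degrees $\le d$.
\end{proposition}

\begin{proof}
The diagram $F_+FF(Z)\rightrightarrows F_+F(Z)\to F_+(Z)$ is a coequaliser, split by the unit of the monad. Therefore $\Dec(F(Z))=F_+(Z)$, which proves the first claim. For the second, $\phi$ identifies $F_+(Z)_d$ with $\Dec(B)_d$, and $\ker\phi\subset F_+(Z)$ by the choice of $Z$. The last claim follows by induction on $d$.
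\end{proof}

\begin{definition}
A finite family $f_1,\dots,f_l$ of homogeneous elements of a free algebra is \emph{reduced} if no member lies in the subalgebra generated by the others. A \emph{relation of degree $d$} of this family is a nonzero polynomial $g(z_1,\dots,z_l)$ such that $g(f_1,\dots,f_l)=0$ and $g$ is homogeneous of degree $d$ when $\deg z_i=\deg f_i$.
\end{definition}

A reduced family is a basis, modulo decomposable elements, of the subalgebra it generates. The following statement goes back to Lewin \cite{Lewin}; we include the argument because our operations need not be multilinear.

\begin{proposition}\label{prop:lewin}
A variety is Schreier if and only if no reduced family has a relation.
\end{proposition}

\begin{proof}
If a reduced family has a relation, the subalgebra $B$ it generates has $\Rel(B)\ne0$, so it is not free. Conversely, suppose that there are no relations, and let $B$ be a subalgebra of a free algebra. Write $\hat b$ for the homogeneous component of top degree of $b\ne0$, and let $C$ be the subalgebra generated by all $\hat b$ with $b\in B$. Choose $b_i\in B$ so that the $\hat b_i$ form a basis of $C$ modulo decomposable elements. Each finite subfamily of the $\hat b_i$ is reduced, so they generate $C$ freely.

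If $g$ is homogeneous for $\deg z_i=\deg\hat b_i$, then $g(b_1,b_2,\dots)$ equals $g(\hat b_1,\hat b_2,\dots)$ plus terms of lower degree. Applied to the top component of a nonzero polynomial, this shows that the $b_i$ generate a free algebra. Applied to an expression $\hat b=g(\hat b_1,\hat b_2,\dots)$, it shows by induction on the degree that they generate $B$.
\end{proof}

For a variety which is not Schreier, we denote by $m$ the least degree of a relation of a reduced family. By Proposition~\ref{prop:rel}, this is also the least degree in which $\Rel(B)\ne0$ for a graded subalgebra $B$ of a free algebra, and $m\ge2$. We shall look for this relation in the subalgebras
\[
K(V;W)=V\oplus F_+(V\oplus W)\subset F(V\oplus W).
\]
They are functorial in $W$, and we write the action of linear maps as substitution. For example, an element $\omega(t)$ of $\Rel(K(V;\kk t))$ gives an element $\omega(t_1+t_2)$ of $\Rel(K(V;\kk t_1\oplus\kk t_2))$.

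\begin{proposition}\label{prop:additive}
Suppose that the variety is not Schreier. Then for some finite-dimensional space $V$ there is a nonzero element $\omega\in\Rel(K(V;\kk t))_m$, homogeneous of positive degree in $t$, such that
\[
\omega(t_1+t_2)=\omega(t_1)+\omega(t_2).
\]
\end{proposition}

\begin{proof}
We first show that $\Rel(K(V;W))_m\ne0$ for some finite-dimensional $V$ and $W$. Let $B$ be a graded subalgebra of a finitely generated free algebra $A$ with $\Rel(B)_m\ne0$, and put $B^e=B+A_{>e}$. Then $B^0=A$, while $B^m$ agrees with $B$ in degrees $\le m$. Let $e\ge1$ be minimal with $\Rel(B^e)_m\neq0$. The subalgebra $B^e$ contains all decomposable elements of $B^{e-1}$. We may therefore choose a graded complement of these elements of the form $Z\oplus W$, with $Z\subset B^e$ and $B^{e-1}=B^e\oplus W$. Discard the part of $Z$ of degree greater than $m$. By Proposition~\ref{prop:rel}, the map $F(Z\oplus W)\to B^{e-1}$ is bijective in degrees $\le m$, and hence so is $K(Z;W)\to B^e$. Thus $\Rel(K(Z;W))$ has a nonzero component of degree $m$ for the grading inherited from $A$. For the standard grading, this component lies in degrees $\le m$, hence in degree $m$.

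Let $n$ be the least $W$-degree occurring in $\Rel(K(V;W))_m$, over all finite-dimensional $V$ and $W$. We have $n\ge1$, since the part of $K(V;W)$ of $W$-degree zero is the free algebra $F(V)$. Fix a space $V$ for which $n$ occurs, and let $N(W)$ be the component of $\Rel(K(V;W))_m$ of $W$-degree $n$. We claim that
\begin{equation}\label{eq:additive}
N(W_1\oplus W_2)=N(W_1)\oplus N(W_2).
\end{equation}
Grade by the degrees in $V$, $W_1$ and $W_2$. We have to show that $\Rel(K(V;W_1\oplus W_2))_d=0$ whenever $d=(m-n,n_1,n_2)$ with $n_1+n_2=n$ and $n_1,n_2\ge1$. For this we eliminate $W_1$ and $W_2$ one after the other.

Since $n_1<n$, the algebra $K'=K(V\oplus W_2;W_1)$ has $\Rel(K')=0$ in all degrees $\le d$. So there is a homomorphism $F(V\oplus Z\oplus W_2)\to K'$, bijective in degrees $\le d$, where $Z$ is a finite-dimensional graded space of generators of total degree at least two. The preimage of $K(V;W_1\oplus W_2)\subset K'$ is $K(V\oplus Z;W_2)$, whence
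\[
\Rel(K(V;W_1\oplus W_2))_d\cong\Rel(K(V\oplus Z;W_2))_d .
\]
On the right, only components of standard degree at most $m$ and of degree at most $n_2<n$ in the variables $W_2$ occur. They vanish by the choice of $m$ and $n$, and \eqref{eq:additive} is proved.

By \eqref{eq:additive}, the space $N(\kk t)$ is nonzero, and an element of $N(\kk t_1\oplus\kk t_2)$ is determined by its specialisations at $t_1=0$ and $t_2=0$. Any nonzero $\omega\in N(\kk t)$ is therefore as required.
\end{proof}

\section{Additive polynomials, group laws and the Schreier property}\label{sec:laws}

From now on, $A=F(V)$ is a finitely generated free algebra; in families of elements, $V$ stands for a fixed basis of that space. We give $A[t]$ the bigrading in which $V$ has bidegree $(1,0)$ and $t$ has bidegree $(0,1)$.

\begin{definition}
A polynomial $u\in A[t]$ is \emph{additive} if $u(t_1+t_2)=u(t_1)+u(t_2)$. Additive polynomials form a ring $P(A)$ under composition, with unit $t$. Those of degree one in $t$ form a subring $U(A)$, and those without a term in $\kk t$ form an ideal $P(A)_+$. We say that $P(A)$ is \emph{free} if $P(A)_+$ is a free left $P(A)$-module on a set of bihomogeneous elements.
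\end{definition}

Freeness means that the words in those elements form a basis of the vector space $P(A)$. Scalars are not central in $P(A)$, since $u(\lambda t)=\lambda^nu(t)$ when $u$ has degree $n$ in $t$. If $P(A)=U(A)$, we recover the usual notion of a free graded associative algebra. As for graded algebras, freeness is equivalent to the following condition:
\begin{itemize}
\item[$(\ast)$] bihomogeneous elements of $P(A)$, none of which is a left linear combination of the others, are left linearly independent.
\end{itemize}
Indeed, $(\ast)$ applied to minimal generators of $P(A)_+$ gives freeness. Conversely, if $P=P(A)$ is free, then $\Tor_2^P(\kk,\kk)=0$. Let $J$ be a bigraded left ideal. In a given degree, $\Tor^P_2(\kk,P/J)$ only depends on a truncation of $P/J$, which is an iterated extension of copies of $\kk$. Thus $\Tor_1^P(\kk,J)=\Tor_2^P(\kk,P/J)=0$, so minimal bihomogeneous generators of $J$ are a basis.

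\begin{proposition}\label{prop:necessary}
In a Schreier variety, all rings $P(A)$ are free.
\end{proposition}

\begin{proof}
Let $\alpha_1,\dots,\alpha_l$ be as in $(\ast)$. It is enough to show that the family $V,\alpha_1,\dots,\alpha_l$ is reduced, for then it has no relation $\sum u_i(z_i)$. Suppose it is not. After renumbering, there is $r<l$ such that $V,\alpha_1,\dots,\alpha_r$ is reduced and $\alpha_l=g(\alpha_1,\dots,\alpha_r)$ with $g\in A[z_1,\dots,z_r]$. The family consisting of $V$ and of all $\alpha_i(t_1)$, $\alpha_i(t_2)$ with $i\le r$ is also reduced, as one sees by setting $t_1$ or $t_2$ to zero. Since it has no relations, additivity of $\alpha_l$ implies $g(z'+z'')=g(z')+g(z'')$. Therefore $g=\sum u_i(z_i)$ with $u_i\in P(A)$, and $\alpha_l$ is a left linear combination of the other elements, a contradiction.
\end{proof}

Dotsenko and Umirbaev proposed freeness of the algebras $U(A)$ as a criterion in characteristic zero \cite[Conj.~4.8]{DU}. The next example shows that it cannot be one in characteristic $p$.

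\begin{example}\label{ex:U}
Consider algebras with a bilinear product and a symmetric $p$-linear operation $s$, subject to the identity $y\cdot s(x,\dots,x)=0$. The free algebra $B$ on a space $Z$ is given recursively by
\[
B=Z\oplus S^p(B)\oplus\bigl(B\otimes (B/B^{(1)})\bigr),
\]
where $B^{(1)}\subset S^p(B)$ is the span of the $p$-th powers. For $B=A[t]$, the space $B^{(1)}$ has no component of degree one in $t$. Hence $U(A)$ is the free algebra on $S^{p-1}(A)\oplus A\oplus A/A^{(1)}$. However, the reduced family $y$, $s(t,\dots,t)$ has a relation. The ring $P(A)$ detects this: the additive polynomials $y\cdot t$ and $s(t,\dots,t)$ compose to zero.
\end{example}

One may then hope that the converse of Proposition~\ref{prop:necessary} is true. It is not, and the way it fails indicates what is missing.

\begin{example}\label{ex:P}
Take divided power algebras (see Section~\ref{sec:gamma}) over the free operad on the same two operations. The free algebra is now $B=Z\oplus\Gamma^p(B)\oplus(B\otimes B)$. It has a basis of monomials built using products, the operation $s$ with arguments not all equal, and the divided $p$-th power $\gamma$. Let $F(Z)$ be the span of the monomials in which, for every submonomial $\gamma(u)$, either $u$ is a product or $\gamma(u)$ is the right factor of a product. This span is closed under substitution, so $F$ defines a variety.

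By Proposition~\ref{prop:gamma} below, $P(A)=U(A)$. This algebra is free: in a monomial linear in $t$, the path from the root to $t$ meets no $\gamma$, and the arguments attached at different vertices of that path can be chosen independently. On the other hand, $\gamma(z)$ is not a polynomial of this variety, so the family $a,\ y,\ at,\ \gamma(at)$ is reduced. With $z_1$, $z_2$ standing for its last two members, it has the relation
\[
\beta=y\cdot z_2-y\cdot\gamma(z_1).
\]
The polynomial $\gamma(at)$ is not additive. But $c(z',z'')=\gamma(z'+z'')-\gamma(z')-\gamma(z'')$ does belong to the variety, and both $t\mapsto(at,\gamma(at))$ and $\beta$ are homomorphisms for the addition law $(z_1'+z_1'',\,z_2'+z_2''+c(z_1',z_1''))$, an analogue of Witt vectors of length two.
\end{example}

We are thus led to allow all commutative group laws.

\begin{definition}
Let $z=(z_1,\dots,z_l)$ be variables, each with a bidegree whose second entry, the $t$-degree, is positive. A \emph{commutative group law} over $A$ is a tuple $h=(h_1,\dots,h_l)$, where $h_i\in A[z',z'']$ has the bidegree of $z_i$, such that
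\[
h(z,0)=z,\qquad h(z',z'')=h(z'',z'),\qquad h(h(z,z'),z'')=h(z,h(z',z'')).
\]
A \emph{group relation} over $A$ consists of such a law, elements $\alpha_i\in A[t]$ of the bidegrees of the $z_i$, and a bihomogeneous element $\beta\in A[z]$, such that
\[
\alpha(t_1+t_2)=h(\alpha(t_1),\alpha(t_2)),\qquad \beta(h(z',z''))=\beta(z')+\beta(z''),\qquad \beta(\alpha(t))=0 .
\]
A \emph{change of coordinates} is a bigraded automorphism of $A[z]$ fixing $A$; it transforms $h$, $\alpha$ and $\beta$ in the evident way. A group relation is \emph{trivial} if, after a change of coordinates, $\beta$ vanishes upon setting $z_i=0$ for those $i$ for which $\alpha_i=0$.
\end{definition}

The polynomial $h_i-z_i'-z_i''$ vanishes for $z'=0$ and for $z''=0$, so it only involves variables of smaller $t$-degree than $z_i$. In particular, inverses exist automatically. For the law $h=z'+z''$, a group relation is an equation $\sum u_i\circ\alpha_i=0$ in $P(A)$, and our notion of triviality is modelled on Cohn's notion for such equations \cite{Cohn}.

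We shall now show that the mechanism of Example~\ref{ex:P} accounts for every failure of the Schreier property.

\begin{proposition}\label{prop:law}
Suppose that the variety is not Schreier. Then over some $A=F(V)$ there is a group relation $(h,\alpha,\beta)$ such that $\beta\ne0$, and the $\alpha_i$ lie in $K=K(V;\kk t)$ and are linearly independent modulo the decomposable elements of $K$. These properties persist under changes of coordinates.
\end{proposition}

\begin{proof}
Take $V$ and $\omega$ from Proposition~\ref{prop:additive}. We call the total degree in $K(V;W)$ the \emph{weight}. Let $L(W)$ be the free algebra on the elements of weight less than $m$ in a minimal multihomogeneous generating system of $K(V;W)$. The map $L(W)\to K(V;W)$ is bijective in weights less than $m$. Hence the maps induced by linear maps $W\to W'$ lift uniquely, and $L$ is a functor. Moreover, $L(W)_m\cong\Dec(K(V;W))_m$ naturally in $W$. Writing $L(t)$ for $L(\kk t)$, and similarly for more variables, we may view $\omega$ as a nonzero element of $L(t)$ which maps to zero in $K$ and satisfies $\omega(t_1+t_2)=\omega(t_1)+\omega(t_2)$.

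Let $V,z_1,\dots,z_l$ be the free generators of $L(t)$. A multihomogeneous component of $K(V;W)$, and its decomposable part, do not change when further variables are added to $W$. So $L(t_1,t_2)$ is free on $V$, the $z_i(t_1)$, the $z_i(t_2)$, and some elements $y_j(t_1,t_2)$ involving both variables. Likewise, $L(t_1,t_2,t_3)$ is free on $V$, the $z_i(t_a)$, the $y_j(t_a,t_b)$ with $a<b$, and some elements involving all three variables. All these generators except $V$ have weight at least two.

\smallskip
\textsl{Step 1: choice of generators.} Grade $L(t_1,t_2)$ by the \emph{type}, which is the pair consisting of the degree in the $y_j$ and the degree in all the free generators. Order types lexicographically, and keep this grading fixed. Let $\hat z_i$ be the component of largest type of $z_i(t_1+t_2)$; the latter is nonzero, as it specialises to $z_i(t_1)$.

Suppose that $\hat z_i$ is a polynomial $g$ in $V$ and the other $\hat z_j$. We may take $g$ homogeneous for the bidegree and for the type. Replacing $z_i$ by $z_i-g(z_j:j\ne i)$ gives new bihomogeneous free generators of $L(t)$ and lowers the type of $\hat z_i$. After finitely many such replacements, the family $V,\hat z_1,\dots,\hat z_l$ is reduced. Let $I$ be the set of $i$ for which $z_i(t_1+t_2)$ does not involve the $y_j$.

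\smallskip
\textsl{Step 2: separation of variables.} We claim that if $g\in A[z',z'']$ is bihomogeneous of weight at most $m$, and $g(z(t_1+t_2),z(t_3))$ does not involve the $y_j(t_1,t_2)$, then $g$ involves $z_i'$ only for $i\in I$.

We work in the free algebra generated by $L(t_1,t_2)$ and the $z_i(t_3)$, giving the latter the type $(0,1)$. The family consisting of $V$, the $\hat z_i$ and the $z_i(t_3)$ is reduced in this algebra. Give $z_i'$ the type of $\hat z_i$, and $z_i''$ the type $(0,1)$. Let $\hat g$ be the component of $g$ of largest type, say $(a,b)$. If the claim fails, then $a>0$. The component of type $(a,b)$ of $g(z(t_1+t_2),z(t_3))$ is $\hat g(\hat z,z(t_3))$, and it must then vanish. Thus $\hat g$ is a relation of degree $b$ of a reduced family.

The degree of each member of this family in the free generators is at most its weight. For $\hat z_i$ the inequality is strict, since $\hat z_i$ has positive $t$-degree and so each of its terms involves a generator of weight at least two. As $a>0$, every term of $\hat g$ involves some $z_i'$. Therefore $b<m$, contradicting the choice of $m$.

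\smallskip
\textsl{Step 3: the group law.} For $i\in I$, define $h_i$ by $z_i(t_1+t_2)=h_i(z(t_1),z(t_2))$. By functoriality, $h_i$ is symmetric, $h_i(z,0)=z_i$, and
\begin{equation}\label{eq:assoc}
h_i(z(t_1+t_2),z(t_3))=z_i(t_1+t_2+t_3)=h_i(z(t_1),z(t_2+t_3)).
\end{equation}
The right-hand side does not involve the $y_j(t_1,t_2)$. By Step~2 and symmetry, $h_i$ only involves variables with indices in $I$. Now \eqref{eq:assoc} is the associativity of $h=(h_i)_{i\in I}$, so $h$ is a commutative group law.

Write $\omega=\beta(z)$. Then $\beta(z(t_1+t_2))=\beta(z(t_1))+\beta(z(t_2))$, so by Step~2 the polynomial $\beta$ only involves the $z_i$ with $i\in I$, and $\beta(h(z',z''))=\beta(z')+\beta(z'')$. Taking for $\alpha_i$ the image of $z_i$ in $K$, for $i\in I$, we obtain the required group relation. Finally, modulo decomposable elements of $K$, a change of coordinates acts on the $\alpha_i$ by an invertible matrix.
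\end{proof}

This gives the main theorem of the paper.

\begin{theorem}\label{th:main}
A variety is Schreier if and only if every group relation over each of its finitely generated free algebras is trivial.
\end{theorem}

\begin{proof}
Let $(h,\alpha,\beta)$ be a group relation in a Schreier variety. If a nonzero $\alpha_i$ equals $g(\alpha_j:j\ne i)$ for a bihomogeneous polynomial $g$ with coefficients in $A$, the change of coordinates $z_i\mapsto z_i-g$ makes it zero. After finitely many such steps, $V$ and the nonzero $\alpha_i$ form a reduced family. This family has no relations, so $\beta$ vanishes once the remaining variables are set to zero.

If the variety is not Schreier, take the group relation of Proposition~\ref{prop:law}. In any coordinates, all the $\alpha_i$ and $\beta$ are nonzero, so it is not trivial.
\end{proof}

For applications, we want to know when the ring $P(A)$ alone is enough. Put $\delta f=f(t_1+t_2)-f(t_1)-f(t_2)$.

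\begin{definition}
A \emph{symmetric cocycle} is a polynomial $c\in A[t_1,t_2]$ with $c(t,0)=0$, $c(t_1,t_2)=c(t_2,t_1)$ and
\[
c(t_1,t_2)+c(t_1+t_2,t_3)=c(t_2,t_3)+c(t_1,t_2+t_3).
\]
We denote by $H(A)$ the space of symmetric cocycles modulo those of the form $\delta f$ with $f(0)=0$.
\end{definition}

The formula $c\cdot u=c(u(t_1),u(t_2))$ makes $H(A)$ a right $P(A)$-module. Indeed, the cocycle identities give $c\cdot(u+v)-c\cdot u-c\cdot v=\delta\bigl(c(u,v)\bigr)$.

\begin{theorem}\label{th:ring}
Suppose that $H(A)$ is a flat right $P(A)$-module, for instance free or zero, for every finitely generated free algebra $A$. Then the variety is Schreier if and only if all rings $P(A)$ are free.
\end{theorem}

\begin{proof}
One implication is Proposition~\ref{prop:necessary}. Suppose that all $P(A)$ are free and that the variety is not Schreier. Take the group relation of Proposition~\ref{prop:law}, with the $z_i$ numbered by nondecreasing $t$-degree. In any coordinates, no $\alpha_i$ lies in the subalgebra generated by $A$ and the others. By $(\ast)$, those $\alpha_i$ which are additive are left linearly independent over $P(A)$.

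We shall change coordinates so that $h_i=z_i'+z_i''$ for all $i$. Assume this for the indices $j<i$, so that the corresponding $\alpha_j$ are additive. Then $h_i=z_i'+z_i''+c$, where $c$ is a symmetric cocycle in the vector variable $(z_1,\dots,z_{i-1})$. Let $c_j$ be its restriction to the $j$-th axis, and let $g(z_1,\dots,z_{i-1})$ be the $i$-th coordinate of the $h$-sum of the points $(0,\dots,z_j,\dots,0)$ with $j<i$. Associativity and commutativity give
\[
g(z')+g(z'')+c(z',z'')=g(z'+z'')+\sum_{j<i}c_j(z_j',z_j'').
\]
Replacing $z_i$ by $z_i-g$, we may thus assume that $c=\sum c_j(z_j',z_j'')$. Substituting $\alpha$, we obtain $\sum c_j\cdot\alpha_j=\delta\alpha_i$.

The map $P(A)^{i-1}\to P(A)$, $(u_j)\mapsto\sum u_j\circ\alpha_j$, is injective, and it stays injective after tensoring with $H(A)$. Hence $c_j=\delta g_j$ for some $g_j$, which we may choose so that $g_j(z_j)$ has the bidegree of $z_i$. Replacing $z_i$ by $z_i-\sum g_j(z_j)$ completes the induction step.

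In the final coordinates, all $\alpha_i$ are additive and $\beta=\sum u_i(z_i)$ with $u_i\in P(A)$. Then $\sum u_i\circ\alpha_i=0$ forces $\beta=0$, a contradiction.
\end{proof}

\section{Applications and further directions}

\subsection{Divided power algebras over an operad}\label{sec:gamma}

For a species $\calM$, put
\[
\Gamma\calM(V)=\bigoplus_n\bigl(\calM(n)\otimes V^{\otimes n}\bigr)^{S_n}.
\]
Fresse \cite{Fresse} showed that for an operad $\calO$ the functor $\Gamma\calO$ is a monad, and that the norm map from coinvariants to invariants is a morphism to it from the monad of ordinary $\calO$-algebras. Algebras over $\Gamma\calO$ are called divided power $\calO$-algebras. They are the ordinary $\calO$-algebras when all $\kk S_n$-modules $\calO(n)$ are projective, and they are restricted Lie algebras for $\calO=\Lie$.

An element of $\Gamma\calM(V)$ can be viewed as a rule, compatible with bijections and zero on large sets, that assigns an element of $\calM(I)$ to each finite set $I$ coloured by the basis of $V$. The functor $\Gamma$ is left exact. Since induction and coinduction agree for finite groups, it takes the Cauchy product $\calM\cdot\calN$ to the tensor product. So a Cauchy monoid $\calM$, that is a monoid for this product, gives an associative algebra $\Gamma\calM(V)$, with $(fg)(I)=\sum_{I=J\sqcup J'}f(J)g(J')$. The example we need is the derivative $\partial(\calO)(I)=\calO(I\sqcup\{*\})$, whose product is composition at $*$.

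\begin{proposition}\label{prop:gamma}
In the variety of divided power $\calO$-algebras, $P(A)=U(A)=\Gamma\partial(\calO)(V)$ and $H(A)=0$.
\end{proposition}

\begin{proof}
An element of $U(A)$ is a rule defined on sets with exactly one point of colour $t$, and substitution is composition at that point. This identifies $U(A)$. The value of $f(t_1+t_2)$ on a coloured set is the value of $f$ on the set obtained by merging the colours $t_1$ and $t_2$. Hence $\delta f\ne0$ for every nonzero $f$ of degree $n\ge2$ in $t$, and $P(A)=U(A)$.

Let $c$ be a symmetric cocycle of degree $n\ge2$ in $t_1,t_2$. Fix a set coloured by $V$, and adjoin the points $1,\dots,n$. For a proper nonempty subset $J\subset\{1,\dots,n\}$, let $c_J$ be the value of $c$ when $J$ is coloured by $t_1$ and its complement by $t_2$. Evaluating the cocycle identity on colourings that use all of $t_1,t_2,t_3$, we get $c_J=c_{J'}$ whenever $J\subset J'$. For $n\ge3$ this shows that $c_J$ does not depend on $J$; for $n=2$ the same follows from symmetry. The common values define a rule $f$ compatible with bijections, and $c=\delta f$.
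\end{proof}

To recognise free associative algebras, we use the following test.

\begin{proposition}\label{prop:test}
Let $R$ be a connected graded associative algebra. Suppose that $R_+$ has a filtration by graded left ideals, finite in each degree, whose quotients embed into free graded $R$-modules generated in positive degrees. Then $R$ is free.
\end{proposition}

\begin{proof}
Otherwise, let $d$ be minimal with $\Tor_2^R(\kk,\kk)_d\ne0$. Filtering by degree, we see that $\Tor_2^R(\kk,Q)_d=0$ for every module $Q$ concentrated in positive degrees. If $M$ is a submodule of a free module $E$ generated in positive degrees, then $\Tor_1^R(\kk,M)_d=\Tor_2^R(\kk,E/M)_d=0$. The filtration now gives $\Tor_2^R(\kk,\kk)_d=\Tor_1^R(\kk,R_+)_d=0$, a contradiction.
\end{proof}

In positive characteristic, generators of a Cauchy monoid cannot always be chosen equivariantly, so the relevant notion of freeness ignores the symmetric groups. We call a connected Cauchy monoid $\calM$ \emph{shuffle free} if there are subspaces $\calX(n)\subset\calM(n)$, $n\ge1$, not necessarily invariant, such that the product map $\calM\cdot\calX\to\calM_+$ is bijective. Here $\calX$ is transported to subsets of $\{1,\dots,n\}$ by increasing bijections. This says that $\calM$ is free as a shuffle algebra. By induction on the arity, as in Proposition~\ref{prop:rel}, it is equivalent to injectivity of $\calM_+\cdot_{\calM}\calM_+\to\calM_+$.

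\begin{theorem}\label{th:gamma}
Divided power $\calO$-algebras form a Schreier variety if and only if the Cauchy monoid $\partial(\calO)$ is shuffle free.
\end{theorem}

\begin{proof}
Put $\calM=\partial(\calO)$ and $R=\Gamma\calM(V)$. By Theorem~\ref{th:ring} and Proposition~\ref{prop:gamma}, we have to show that $R$ is free for all $V$ if and only if $\calM$ is shuffle free. If $R$ is free, then $R_+\otimes_RR_+\to R_+$ is injective, and its multilinear part is the map $\calM_+\cdot_{\calM}\calM_+\to\calM_+$.

Conversely, let $\calM$ be shuffle free, and let $\calN_j$ be its left ideal generated by $\calM(1),\dots,\calM(j)$. This is a subspecies, and as a shuffle module it is free on $\calX(1),\dots,\calX(j)$. Let $\calX_j$ be the arity $j$ part of $\calN_j/\calN_{j-1}$. The product map $\calM\cdot\calX_j\to\calN_j/\calN_{j-1}$ is equivariant and bijective. Since $\Gamma$ is left exact, the left ideals $\Gamma\calN_j(V)$ filter $R_+$ with quotients that embed into the free modules $R\otimes\Gamma\calX_j(V)$. Proposition~\ref{prop:test} applies.
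\end{proof}

Since $\partial(\Lie)$ is freely generated by one element of arity one, we recover Witt's theorem. More generally, the first of the two Gr\"obner basis conditions of \cite{DU} is enough for divided power algebras.

\begin{corollary}
Suppose that the shuffle operad of $\calO$ has a Gr\"obner basis over $\kk$ in which every leading monomial has its minimal leaf attached to the root. Then divided power $\calO$-algebras form a Schreier variety.
\end{corollary}

\begin{proof}
We argue as in \cite[Lemma~4.2]{DU}, regarding $*$ as the minimal leaf. A divisor of the stated shape contains at most one vertex of the path from the root to $*$. So a tree monomial is normal if and only if all pieces obtained by cutting the edges of that path are normal. The normal pieces freely generate the shuffle algebra $\partial(\calO)$.
\end{proof}

\subsection{Pre-Lie algebras and brace algebras}

The free pre-Lie algebra has a basis of rooted trees with vertices coloured by the generators. To substitute a tree $\sigma$ for a vertex, one puts $\sigma$ in its place and sums over all ways of grafting the branches of that vertex onto vertices of $\sigma$ \cite{CL}. For the brace operad $\Br$, one uses planar trees and graftings that preserve the order of the branches \cite{Chapoton}. We write $x[\psi]$ for the tree with root $x$ and forest of branches $\psi$.

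The variety $\Gamma\PL$ has a basis $e_\tau$ indexed by coloured trees, where $e_\tau$ assigns to a coloured set the sum of all trees on it that are isomorphic to $\tau$. The norm map sends $\tau$ to $|\Aut\tau|\,e_\tau$. Call $\tau$ \emph{$p$-regular} if $p$ does not divide $|\Aut\tau|$, that is, if no vertex has $p$ isomorphic branches. The image of the norm map is a variety whose free algebras have a basis of $p$-regular trees, all other trees being zero. Cesaro \cite{Cesaro} proved that its algebras are the \emph{restricted pre-Lie algebras} of Dzhumadil'daev \cite{Dzh}, that is, pre-Lie algebras satisfying
\[
(\cdots((xy)y)\cdots)y=x\bigl((\cdots(yy)\cdots)y\bigr),
\]
with $p$ factors $y$ on each side.

\begin{proposition}\label{prop:Ufree}
For restricted pre-Lie algebras and for brace algebras, all algebras $U(A)$ are free.
\end{proposition}

\begin{proof}
The algebra $U(A)$ has a basis of trees ($p$-regular, respectively planar) with exactly one vertex $t$. Let $R$ be the subalgebra spanned by the trees $t[\psi]$. Let $E$ be spanned by the trees $x[t]$ in the pre-Lie case, and by the trees $x[\varphi\,t]$ in the brace case; here $x$ is a generator and $\varphi$ is an ordered forest.

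As in \cite{DF}, we single out the term of a composition in which everything is grafted at the root. For a basis tree $\sigma$ of $U(A)$, we have
\[
t[\psi]\circ x[t]\circ\sigma=x[\sigma\psi]+\cdots,\qquad\text{respectively}\qquad t[\psi]\circ x[\varphi\,t]\circ\sigma=x[\varphi\,\sigma\psi]+\cdots .
\]
In the omitted terms, the branches of the root that do not contain $t$ (respectively, that follow the branch containing $t$) have fewer vertices in total than $\psi$. By triangularity, multiplication identifies $R\otimes E\otimes U(A)$ with the span of the trees whose root is not $t$. Iterating, we see that $U(A)$ is the free product of $R$ and the tensor algebra of $E$. It remains to show that $R$ is free.

Let $t[\psi]$ act on $A^{\otimes j}$, $j\ge1$, by the sum of all graftings of $\psi$ onto a $j$-tuple of trees (order-preserving ones in the brace case). This is a left $R$-module structure. In the restricted case one has to check that a forest with $p$ equal trees acts by zero. The cyclic group of order $p$ permutes its graftings without changing the result, and a fixed grafting attaches the $p$ trees at one vertex, which gives zero in $A$. The module $A^{\otimes j}$ is free on $V\otimes A^{\otimes(j-1)}$, again by triangularity: $t[\psi]$ sends $x\otimes a$ to $x[\psi]\otimes a$ plus terms with a smaller first factor.

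Now filter $R_+$ by the left ideals spanned by the $t[\psi]$ with at least $j$ trees in $\psi$, much as in \cite{ChapotonFree}. On the $j$-th quotient, $R$ acts by grafting onto the vertices of $\psi$. In the brace case, this quotient is $A^{\otimes j}$. In the restricted case, it is spanned by the products of $j$ basis trees with all multiplicities less than $p$, so symmetrisation embeds it into $A^{\otimes j}$ as a submodule. Proposition~\ref{prop:test} shows that $R$ is free.
\end{proof}

For restricted pre-Lie algebras the module $H(A)$ is not zero, and we need to compute it.

\begin{proposition}\label{prop:Hfree}
For restricted pre-Lie algebras, $P(A)=U(A)$, and $H(A)$ is a free right $U(A)$-module.
\end{proposition}

\begin{proof}
The free algebras embed into those of $\Gamma\PL$. By Proposition~\ref{prop:gamma}, we have $P(A)=U(A)$, and each symmetric cocycle is $\delta f$ for a unique combination $f$ of elements $e_\tau$ of degree at least two in $t$. The element $\delta e_\tau$ is the sum of the $e_{\tau'}$ over the distinct trees $\tau'$ obtained by recolouring the $t$-vertices of $\tau$ with $t_1$ and $t_2$, both colours being used. Different $\tau$ give different $\tau'$. Hence $H(A)$ has a basis of classes $\delta e_\tau$, where $\tau$ is not $p$-regular but all these recolourings are.

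Such a tree has a vertex with $p$ isomorphic branches $\sigma$. Their cyclic permutation is an automorphism of order $p$, so it preserves none of the recolourings, and is therefore transitive on the $t$-vertices. Thus $\sigma$ contains exactly one $t$-vertex, and there are no $t$-vertices outside these branches. In other words, $\tau=\rho\langle\sigma^p\rangle$ is obtained by grafting $p$ copies of $\sigma$ at the marked vertex of a marked tree $\rho$ coloured by $V$. The pair $(\rho,\sigma)$ is determined by $\tau$. The recolourings are $p$-regular exactly when $\sigma$ and $\rho\langle t\rangle$ are.

For such $\rho$, put
\[
c_\rho=\sum_{i=1}^{p-1}\frac{1}{i!\,(p-i)!}\,\rho\langle t_1^{\,i}\,t_2^{\,p-i}\rangle .
\]
Since $t_1$ and $t_2$ only colour leaves, substituting $\sigma$ produces no further terms, and counting automorphisms gives $c_\rho\cdot\sigma=|\Aut\rho|\,|\Aut\sigma|^p\,\delta e_\tau$. The coefficient is prime to $p$. So the classes $c_\rho\cdot\sigma$, with $\sigma$ running over the basis of $U(A)$, form a basis of the vector space $H(A)$. As $c_\rho\cdot(\lambda\sigma)=\lambda^p\,c_\rho\cdot\sigma$, the right module $H(A)$ is free on the classes $\theta c_\rho$, where $\theta$ runs over a basis of $\kk$ over $\kk^p$.
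\end{proof}

\begin{theorem}\label{th:prelie}
Over every field of characteristic $p>0$:
\begin{enumerate}
\item the variety of pre-Lie algebras is not Schreier;
\item the varieties of restricted pre-Lie algebras, of divided power pre-Lie algebras and of brace algebras are Schreier.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first statement, consider the elements $\xi_a=t[a^p]$ and $\xi_b=t[b^p]$ of the free pre-Lie algebra on $a,b,t$. The composition $\xi_a\circ\xi_b$ is the sum of all graftings of $p$ vertices $a$ onto $t[b^p]$. The graftings that use more than one target vertex fall into orbits of size $p$ under cyclic permutation, and contribute zero. The $p$ graftings that put everything on a single vertex $b$ give the same tree, and contribute zero as well. Hence
\[
\xi_a\circ\xi_b=t[a^pb^p]=\xi_b\circ\xi_a .
\]
The family $a,b,\xi_a,\xi_b$ is reduced, as its multidegrees show. With $z_1,z_2$ standing for $\xi_a,\xi_b$, it has the relation $z_2[a^p]-z_1[b^p]$.

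For restricted pre-Lie algebras, apply Theorem~\ref{th:ring} with Propositions~\ref{prop:Ufree} and~\ref{prop:Hfree}. Multilinear trees are $p$-regular, so the multilinear part of the corresponding free algebras $U(A)$ is $\partial(\PL)$. This Cauchy monoid is therefore shuffle free, and Theorem~\ref{th:gamma} applies to $\Gamma\PL$. Finally, symmetric groups act freely on labelled planar trees, so brace algebras are the same as divided power brace algebras. We conclude by Theorem~\ref{th:ring} with Propositions~\ref{prop:gamma} and~\ref{prop:Ufree}.
\end{proof}

\begin{remark}
The paper \cite{LMZ} quotes a statement of Kozybaev that pre-Lie algebras do not form a Schreier variety, and deduces the same for brace algebras in characteristic zero. In that characteristic the quoted statement is contradicted by \cite{DU}. The relation above does not rely on it, and exists only in characteristic $p$.
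\end{remark}

Together with \cite{DU}, the first part of the theorem shows that a multilinear identity of degree three with integer coefficients can define a Schreier variety in characteristic zero and in no positive characteristic.

\subsection{Further questions}

Lie algebras and restricted pre-Lie algebras both arise as images of norm maps, and both form Schreier varieties. We do not know whether the image of the norm map is Schreier for every operad with a shuffle free derivative. Example~\ref{ex:P} shows that this can fail for a variety lying between that image and $\Gamma\calO$.

That example uses operations which are not multilinear. It would be useful to know whether the flatness hypothesis of Theorem~\ref{th:ring} can be dropped for varieties defined by multilinear identities. Finally, our methods say nothing about varieties over finite fields whose free algebras are not graded.

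\end{document}
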